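\documentclass{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Ra}{\Rightarrow}
\DeclareMathOperator{\diomega}{\overrightarrow{\omega}}
\newcommand{\prob}[1]{\textsc{$#1$-DIOMEGA-ORDERING}}

\title{A short proof that the clique number of tournaments\\ is hard to compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Order the vertices of a tournament and keep only the arcs that point backwards. The least clique number of a graph obtained in this way is the clique number of the tournament. Aubian proved that, for each fixed $k \geq 3$, it is NP-complete to decide whether this number is at most $k$. His proof rests on a Ramsey-type construction and on two gadgets verified by computer. We give a short, self-contained proof that needs neither. Our variable and clause gadgets are directed triangles, held in place by copies of a tournament that is one arc reversal away from having clique number greater than $k$.
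\end{abstract}

\tableofcontents

\section{Introduction}

The clique number $\omega(G)$ of a graph $G$ is the order of its largest complete subgraph. It is NP-hard to compute \cite{K72}, but exhaustive search decides $\omega(G) \leq k$ in polynomial time once $k$ is fixed.

An ordering $\prec$ of the vertices of a tournament $T$ gives rise to a graph $T^\prec$, the backedge graph, whose edges are the arcs pointing backwards. The clique number $\diomega(T)$ of $T$ is the least value of $\omega(T^\prec)$ over all orderings. This parameter goes back to Kim \cite{K13} and was developed by Aboulker, Aubian, Charbit and Lopes \cite{AACL23}. Nguyen, Scott and Seymour \cite{NSS25} asked about its complexity, and Aubian \cite{A24} gave the answer:

\begin{theorem}[\cite{A24}]\label{thm:hard}
It is NP-hard to compute $\diomega(T)$ for a given tournament $T$.
\end{theorem}

In contrast with graphs, fixing the bound does not help. For an integer $k \geq 1$, consider the following problem.

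\bigskip

\prob{k}

\textbf{Input:} A tournament $T$.

\textbf{Output:} Is $\diomega(T)$ at most $k$?

\bigskip

Theorem~\ref{thm:hard} is a consequence of the main theorem of \cite{A24}, of which we give a new proof:

\begin{theorem}[\cite{A24}]\label{thm:main}
For every fixed $k \geq 3$, the problem \prob{k} is NP-complete.
\end{theorem}

The original proof, which also appears in the recent paper of Aubian and Coulomb \cite{AC26}, starts with a Ramsey-type lemma: for each tournament $T$, some tournament with the same clique number has a monochromatic copy of $T$ in every $2$-colouring of its vertices. This lemma is used to force the relative order of vertices, and to lift instances from $k$ to $k+1$. The case $k=3$ is then obtained from $3$-SAT, with a variable gadget and a clause gadget built on tournaments with $9$ and $8$ vertices whose orderings are checked by computer.

Chen and Wang \cite{CW26} recently proved that \prob{2} is NP-complete too, by a short reduction from $2$-colourability of tournaments, which is NP-hard \cite{FGSY19}. For $k \geq 3$ they refer to \cite{A24}. One can combine their result with Aubian's lifting to prove Theorem~\ref{thm:main} without a computer, but this route still needs the Ramsey-type lemma, as well as the reduction of \cite{FGSY19}.

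\medskip

Our proof is one reduction from $3$-SAT, the same for all $k \geq 3$, and it uses no other result. It rests on two observations. First, a gadget that forces the order of two vertices does not have to be designed. If we reverse arcs one at a time until the clique number exceeds $k$, then the last tournament before this happens is such a gadget. Second, once the order can be forced, a directed triangle is enough to encode both a variable and a clause.

Several ideas come from earlier work. From \cite{A24} we keep the plan of placing variable gadgets before clause gadgets, the device of joining two arcs by four backward arcs to threaten a $K_4$, and the use of a final dominating vertex to increase $k$. The tournaments of large clique number in Lemma~\ref{lem:arc} are those of \cite{AACL23}. Extracting a gadget from a critical no-instance is a familiar technique for colouring problems, see for instance \cite{FHS19}. In digraphs with $2$-cycles, Gutowski and Rams \cite{GR26} force arcs to be forward by means of complete subdigraphs, which tournaments do not have.

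\section{Definitions and Notations}

We write $uv$ for an arc from $u$ to $v$. An \emph{ordering} of a tournament $T$ is a total order $\prec$ on $V(T)$. An arc $uv$ is \emph{forward} if $u \prec v$ and \emph{backward} otherwise. The \emph{backedge graph} $T^\prec$ has vertex set $V(T)$, and two vertices are adjacent in it when the arc between them is backward.

The integer $k$ is fixed throughout. We call an ordering \emph{good} if $\omega(T^\prec) \leq k$. Thus $\diomega(T) \leq k$ means that $T$ has a good ordering. The restriction of a good ordering to a subtournament is good.

For disjoint sets of vertices, $X \Ra Y$ means that all arcs between $X$ and $Y$ go from $X$ to $Y$, and $X \prec Y$ means that all of $X$ precedes all of $Y$. The tournament $\Delta(T,T,T)$ consists of three disjoint copies $T_1,T_2,T_3$ of $T$ with $T_1 \Ra T_2 \Ra T_3 \Ra T_1$.

A \emph{layered tournament} is a tournament together with a partition of its vertices into a sequence $V_1, \dots, V_r$ of nonempty sets, its \emph{layers}. An ordering \emph{respects the layers} if $V_1 \prec \dots \prec V_r$.

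Every ordering of a directed triangle has a backward arc, and any one of the three arcs can be made the only backward arc: in the triangle with arcs $ab$, $bc$, $ca$, the ordering $b \prec c \prec a$ does this for $ab$.

Finally, \emph{$3$-SAT} is the satisfiability problem for formulas in conjunctive normal form in which each clause has three literals, on three distinct variables. It is NP-complete \cite{GJ79}.

\section{Deciding the clique number of a tournament is NP-complete}

This section proves Theorem~\ref{thm:main}. In Subsection~\ref{subsec:tools} we show that the order of the vertices can be prescribed layer by layer. In Subsection~\ref{subsec:triangles} we encode a formula by a layered tournament.

\subsection{Tools to prescribe the order of the vertices}\label{subsec:tools}

The two lemmas below hold for every fixed $k \geq 1$.

\begin{lemma}\label{lem:arc}
There exist a tournament $F$ and an arc $uv$ of $F$ such that $F$ has a good ordering, and $u$ precedes $v$ in every good ordering of $F$.
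\end{lemma}

\begin{proof}
For every nonempty tournament $T$, we have $\diomega(\Delta(T,T,T)) > \diomega(T)$. Indeed, the first vertex of any ordering receives an arc from every vertex of one of the copies of $T$, so it extends every clique of the backedge graph of that copy. Hence some tournament $R$ has no good ordering.

A transitive tournament on $V(R)$ does have a good ordering. Turn it into $R$ by reversing arcs one at a time. At some step, reversing an arc $uv$ turns a tournament $F$ that has a good ordering into a tournament $F'$ that has none. If $uv$ were backward in a good ordering $\prec$ of $F$, then $F'^\prec$ would be $F^\prec$ minus an edge, and $\prec$ would be a good ordering of $F'$, a contradiction.
\end{proof}

Fix such $F$ and $uv$, and a good ordering $\prec_F$ of $F$. They depend only on $k$, so they are constants in the following construction.

\begin{lemma}\label{lem:layers}
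Given a layered tournament $T$, one can construct in polynomial time a tournament $T'$ such that $T'$ has a good ordering if and only if $T$ has a good ordering that respects its layers.
\end{lemma}

\begin{proof}
We may assume that the layers $V_1, \dots, V_r$ satisfy $V_i \Ra V_{i+1}$ for all $i<r$. To achieve this, insert a one-vertex layer between every two consecutive layers, and direct each added arc from the earlier layer to the later one. The added vertices are isolated in the backedge graph of any ordering that respects the layers, so they do not affect the existence of a good one.

For every $i < r$, every $x \in V_i$ and every $y \in V_{i+1}$, glue a copy $F_{xy}$ of $F$ onto $T$ by identifying its arc $uv$ with $xy$. The other vertices of $F_{xy}$ are \emph{new}, and belong to this copy only. Write the layers from left to right on a line. Place the new vertices of $F_{xy}$ on this line, in the order $\prec_F$, as follows:
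\begin{itemize}
    \item those preceding $x$ go to the left of $V_1$;
    \item those between $x$ and $y$ go between $V_i$ and $V_{i+1}$;
    \item those following $y$ go to the right of $V_r$.
\end{itemize}
New vertices of different copies that go to the same place are interleaved arbitrarily. Two vertices not yet joined by an arc do not lie in a common layer, so one is to the left of the other. Join each such pair by an arc from left to right. This defines $T'$, in polynomial time.

Suppose that $T'$ has a good ordering $\prec$. Its restriction to each $F_{xy}$ is good, so $x \prec y$ by Lemma~\ref{lem:arc}. Thus $V_i \prec V_{i+1}$ for all $i<r$, and the restriction of $\prec$ to $T$ is a good ordering that respects the layers.

Conversely, suppose that $T$ has a good ordering that respects the layers. Use it to order the inside of each layer on the line. This gives an ordering $\prec$ of $T'$ that is good on $T$ and coincides with $\prec_F$ on each $F_{xy}$. All arcs outside $T$ and the copies of $F$ are forward, so a new vertex has all its neighbours in $T'^\prec$ inside its own copy. Every clique of $T'^\prec$ therefore lies in $T$ or in one copy of $F$, and $\prec$ is good.
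\end{proof}

\subsection{Triangles and NP-completeness}\label{subsec:triangles}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in NP, since we can check that an ordering is good by looking at all sets of $k+1$ vertices. Let $\varphi$ be an instance of $3$-SAT. By Lemma~\ref{lem:layers}, it suffices to build in polynomial time a layered tournament $T$ that has a good ordering respecting its layers if and only if $\varphi$ is satisfiable.

\medskip

For each variable $x$, take a directed triangle $A_x$, and label one of its arcs \emph{true} and the other two \emph{false}. A \emph{conflict} is a triple $(e_1,e_2,e_3)$ of arcs, taken from the triangles of the first, second and third variables of some clause, whose labels make that clause false. Each clause gives at most eight conflicts. Selecting one arc in every $A_x$ defines a truth assignment through the labels. Every assignment arises in this way, and it satisfies $\varphi$ if and only if no conflict consists of three selected arcs.

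For each conflict $c = (e_1,e_2,e_3)$, take a directed triangle $B_c$ with arcs $f_1,f_2,f_3$, and say that $e_i$ is \emph{linked} to $f_i$ for $i = 1,2,3$. As the variables of a clause are distinct, there is at most one linked pair between any $A_x$ and any $B_c$.

The layers of $T$ are first the triangles $A_x$, then the triangles $B_c$, and last $k-3$ single vertices $z_1, \dots, z_{k-3}$. Arcs between layers go from the earlier layer to the later one, with two exceptions:
\begin{itemize}
    \item if an arc $e$ of $A_x$ is linked to an arc $f$ of $B_c$, then both ends of $f$ send an arc to both ends of $e$;
    \item each $z_j$ sends an arc to every vertex of an earlier layer.
\end{itemize}

Let $\prec$ be any ordering that respects the layers, and let $G$ be $T^\prec$ with $z_1, \dots, z_{k-3}$ deleted. Each $z_j$ is adjacent in $T^\prec$ to all other vertices, so $\prec$ is good if and only if $G$ contains no $K_4$. The edges of $G$ are the backward arcs of the triangles and, for each linked pair $e,f$, the four edges joining an end of $e$ to an end of $f$.

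\medskip

Suppose that such an ordering $\prec$ is good, and select a backward arc in each $A_x$. Let $c = (e_1,e_2,e_3)$ be a conflict. Some arc $f_i$ of $B_c$ is backward. Then $e_i$ is forward, since otherwise the ends of $e_i$ and $f_i$ form a $K_4$ in $G$. So no conflict consists of three selected arcs, and $\varphi$ is satisfiable.

\medskip

Conversely, suppose that $\varphi$ is satisfiable, and select one arc in each $A_x$ according to a satisfying assignment. Every conflict $c = (e_1,e_2,e_3)$ has an arc $e_i$ that is not selected. Choose one such $i$, and select $f_i$ in $B_c$. In this way, no two selected arcs are linked. Let $\prec$ respect the layers, and order each triangle so that its selected arc is its only backward arc.

In $G$, the edges within the union of the $A_x$ form a matching, and so do the edges within the union of the $B_c$. A $K_4$ would thus have two vertices in each union: the ends of the selected arc $e$ of some $A_x$, and the ends of the selected arc $f$ of some $B_c$. But the edges between $A_x$ and $B_c$ come from at most one linked pair, so the four edges between the ends of $e$ and the ends of $f$ are all present only if $e$ is linked to $f$. This is not the case, and hence $\prec$ is good.
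\end{proof}

\section{Conclusion and future works}

Lemma~\ref{lem:layers} also gives a reduction from \prob{(k-1)} to \prob{k} for every $k \geq 2$: apply it to the two layers $V(T)$ and $\{z\}$, where $z$ is an extra vertex with $\{z\} \Ra V(T)$. Our encoding of $3$-SAT, on the other hand, is based on $K_4$ and needs $k \geq 3$. For $k = 2$ we refer to \cite{CW26}.

When $k$ is part of the input, the problem is NP-hard by Theorem~\ref{thm:main}, but an ordering is no longer an obvious certificate. Gutowski and Rams proved that this version is $\Sigma_2^{\mathrm P}$-complete for digraphs, and they expect the same for tournaments:

\begin{conjecture}[\cite{GR26}]
Given a tournament $T$ and an integer $k$, deciding whether $\diomega(T) \leq k$ is $\Sigma_2^{\mathrm P}$-complete.
\end{conjecture}

Our argument does not reach this conjecture, because the tournament $F$ obtained by iterating $\Delta$ from a single vertex has $3^k$ vertices. It would be interesting to construct, in time polynomial in $k$, a tournament and a good ordering as in Lemma~\ref{lem:arc}.

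\begin{thebibliography}{10}

\bibitem{AACL23}
Pierre Aboulker, Guillaume Aubian, Pierre Charbit, and Raul Lopes.
\newblock Clique number of tournaments.
\newblock arXiv:2310.04265, 2023.

\bibitem{A24}
Guillaume Aubian.
\newblock Computing the clique number of tournaments.
\newblock arXiv:2401.07776, 2024.

\bibitem{AC26}
Guillaume Aubian and Samuel Coulomb.
\newblock Clique number of tournaments II.
\newblock arXiv:2609.07481, 2026.

\bibitem{CW26}
Guantao Chen and Shengze Wang.
\newblock Clique number, colorings, and substitution in tournaments.
\newblock arXiv:2609.08658, 2026.

\bibitem{FHS19}
Tom\'as Feder, Pavol Hell, and Carlos Subi.
\newblock Complexity of acyclic colorings of graphs and digraphs with degree and girth constraints.
\newblock arXiv:1907.00061, 2019.

\bibitem{FGSY19}
Jacob Fox, Lior Gishboliner, Asaf Shapira, and Raphael Yuster.
\newblock The removal lemma for tournaments.
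\newblock {\em Journal of Combinatorial Theory, Series B}, 136:110--134, 2019.

\bibitem{GJ79}
Michael~R. Garey and David~S. Johnson.
\newblock {\em Computers and Intractability: A Guide to the Theory of NP-Completeness}.
\newblock W.~H. Freeman, 1979.

\bibitem{GR26}
Grzegorz Gutowski and Miko{\l}aj Rams.
\newblock A note on the complexity of directed clique.
\newblock arXiv:2602.11773, 2026.

\bibitem{K72}
Richard~M. Karp.
\newblock Reducibility among combinatorial problems.
\newblock In {\em Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem{K13}
Ilhee Kim.
\newblock {\em On Containment Relations in Directed Graphs}.
\newblock PhD thesis, Princeton University, 2013.

\bibitem{NSS25}
Tung Nguyen, Alex Scott, and Paul Seymour.
\newblock Some results and problems on tournament structure.
\newblock {\em Journal of Combinatorial Theory, Series B}, 2025.

\end{thebibliography}

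\end{document}
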